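\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\title[Sharp equivalence between almost-greedy and semi-greedy bases]{Sharp equivalence between almost-greedy and semi-greedy bases, with and without the Schauder condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal order of the estimates relating almost-greedy and semi-greedy bases: it is linear for a fixed basis constant, and quadratic in general. We extend the equivalence to Markushevich bases of every subspace of a quasi-Banach space with a Schauder basis. We also construct an almost-greedy basis of a reflexive Banach space which fails the approximation property.
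\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a real or complex $p$-Banach space, $0<p\le1$, so that $\|x+y\|^p\le\|x\|^p+\|y\|^p$. Banach spaces correspond to $p=1$, and every quasi-Banach space has an equivalent $p$-norm for some $p$. By a \emph{basis} we mean a bounded sequence $\B=(e_n)_{n=1}^\infty$ with dense linear span and bounded sequence of biorthogonal functionals $(e_n^*)_{n=1}^\infty$. It is a \emph{Markushevich basis} if these functionals separate points.

We write $x_n=e_n^*(x)$ and $\|x\|_\infty=\max_n|x_n|$; note that $x_n\to0$. For a finite set $A\subset\N$, put $\X_A=\spn\{e_n:n\in A\}$, $P_Ax=\sum_{n\in A}x_ne_n$, $\one_A=\sum_{n\in A}e_n$, and $\one_{\varepsilon A}=\sum_{n\in A}\varepsilon_ne_n$ when $|\varepsilon_n|=1$. The \emph{basis constant} is $K_b=\sup_N\|S_N\|$, where $S_N=P_{\{1,\dots,N\}}$. It is finite exactly when $\B$ is a Schauder basis.

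A finite set $A$ is a \emph{greedy set} of $x$ if $|x_n|\ge|x_k|$ whenever $n\in A$ and $k\notin A$. The Thresholding Greedy Algorithm of S.~V.~Konyagin and V.~N.~Temlyakov \cite{KT} approximates $x$ by $P_Ax$. Its Chebyshev version, due to S.~J.~Dilworth, N.~J.~Kalton and D.~Kutzarova \cite{DKK}, takes instead a point of $\X_A$ closest to $x$.

\begin{defn}[\cite{KT,DKKT,DKK}]
Let $C_q$, $C_{al}$, $C_s$ be the least constants in $[1,\infty]$ such that
\begin{align*}
\|x-P_Ax\|&\le C_q\|x\|,\\
\|x-P_Ax\|&\le C_{al}\|x-P_Bx\|,\\
\dist(x,\X_A)&\le C_s\|x-z\|,
\end{align*}
for every $x\in\X$, every greedy set $A$ of $x$, every $B$ with $|B|\le|A|$ and every $z\in\X_B$. When the corresponding constant is finite, $\B$ is called \emph{quasi-greedy}, \emph{almost-greedy} or \emph{semi-greedy}, respectively. The \emph{super-democracy} constant $C_{sd}$ is the least constant such that $\|\one_{\varepsilon A}\|\le C_{sd}\|\one_{\eta B}\|$ for all finite sets with $|A|\le|B|$ and all signs $\varepsilon,\eta$.
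\end{defn}

One gets the same constants by breaking ties in a fixed way and requiring $|B|=|A|$. To see this, slightly increase the moduli of the coefficients on $A$, and add remote indices to $B$.

Almost-greedy bases of Banach spaces were shown to be semi-greedy in \cite{DKK}, where the converse was obtained for Schauder bases of spaces of finite cotype. P.~M.~Bern\'a removed the cotype assumption.

\begin{thm}[\cite{B}]\label{source}
A Schauder basis of a Banach space is semi-greedy if and only if it is almost-greedy. Moreover,
\[
C_s\le C_q+4C_qC_{sd},\qquad C_{sd}\le2(K_bC_s)^2,\qquad C_q\le K_b\big(2+3(K_bC_s)^2\big).
\]
\end{thm}

This result has been extended in two directions. M.~Berasategui and S.~Lassalle \cite{BL} proved the equivalence for Markushevich bases of Banach spaces, answering \cite[Question 1]{B}. In \cite{BL2} they obtained $C_q\le M_{fs}C_s(1+2C_s)$, where $M_{fs}$ is their finite dimensional separation constant. P.~M.~Bern\'a, H.~V.~Chu and E.~Hern\'andez \cite[Theorem 3.1]{BCH} treated Schauder bases of $p$-Banach spaces, with $C_q\le K_bC_s(1+(1+K_b)^pC_s^p)^{1/p}$. All these bounds for $C_q$ are quadratic in $C_s$. A linear estimate for a democracy-type parameter involving only widely separated sets is in \cite[Theorem 1.3]{BBGHO}. Finally, Bern\'a \cite{B2} recently showed that the equivalence can fail for Markushevich bases of quasi-Banach spaces.

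Our purpose is to find the true order of these estimates, under a hypothesis which covers all the positive results above.

\begin{defn}
For disjoint finite sets $D,D'$, let $\beta(D,D')$ be the norm of $P_D$ restricted to $\X_{D\cup D'}$. The \emph{splitting constant} of $\B$ is
\[
\beta=\sup_{m\ge1}\ \inf\{\beta(D,D'):D\cap D'=\emptyset,\ |D|=|D'|=m\}.
\]
\end{defn}

Clearly $\beta\ge1$, and $\beta$ is at most the basis constant of any Schauder basic subsequence of $\B$. In particular $\beta\le K_b$ and $\beta\le M_{fs}$. Throughout the paper, $\gamma=2^{1-p}$. Our main result is as follows.

\begin{thm}\label{main}
Let $\B$ be a basis of a $p$-Banach space.
\begin{itemize}
\item[a)] If $\B$ is almost-greedy, then it is semi-greedy, and
\[
C_s\le13^{1/p}\min\{K_b,C_{al}\}\,C_{al}.
\]
\item[b)] If $\B$ is semi-greedy and $\beta<\infty$, then it is almost-greedy. With $K=\min\{K_b,\beta C_s\}$,
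\[
C_q\le3^{1/p}KC_s,\qquad C_{sd}\le(9\gamma)^{1/p}KC_s,\qquad C_{al}\le(3+9\gamma)^{1/p}KC_s.
\]
\end{itemize}
\end{thm}

In the setting of Theorem \ref{source}, the estimates thus become linear:
\[
C_q\le3K_bC_s,\qquad C_{sd}\le9K_bC_s,\qquad \frac{C_{al}}{12K_b}\le C_s\le13K_bC_{al}.
\]
Apart from the numerical factors, Theorem \ref{main} is best possible in the whole range of its parameters. So is the first inequality of Theorem \ref{source}.

\begin{thm}\label{sharp}
Let $k,b,c$ be positive integers. Each of the following is satisfied by some normalized Schauder basis of a Banach space.
\begin{itemize}
\item[i)] $K_b\le2k$, $\beta\le b$, $C_s\le20c$, and $C_q,C_{sd},C_{al}\ge\frac12\min\{k,bc\}\,c$.
\item[ii)] $K_b\le2k$, $C_{al}\le18c$, and $C_s\ge\frac12\min\{k,c\}\,c$.
\item[iii)] $C_q\le2k$, $C_{sd}\le4c$, and $C_s\ge\frac12kc$.
\end{itemize}
\end{thm}

\begin{rem}
The implication in Theorem \ref{main} a) is known, and its estimate is closely related to the work on squeeze symmetry parameters in \cite{AAB}. We prove it in order to have both directions in sharp form. Theorem \ref{sharp} i) with $b=1$ and $k=c$ shows that the square of $C_s$ is unavoidable when only $\beta$ is controlled. With $c=1$ and $k=b$ it shows that $C_{al}$ is not bounded by any function of $C_s$ alone.
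\end{rem}

The finiteness of $\beta$ follows from a property of the space.

\begin{cor}\label{embed}
Suppose that $\X$ is isomorphic to a subspace of a quasi-Banach space with a Schauder basis. Then a Markushevich basis of $\X$ is semi-greedy if and only if it is almost-greedy.
\end{cor}

Since separable Banach spaces embed in $C[0,1]$, this contains the equivalences of both \cite{BL} and \cite{BCH}. It also covers, for instance, all Markushevich bases of closed subspaces of $\ell_p$, $0<p<1$. By \cite{B2}, the hypothesis on $\X$ cannot be omitted.

It remains to see how restrictive the Schauder condition is. In \cite[Question 2]{B} it is asked whether almost-greedy bases of Banach spaces must be Schauder bases. As almost-greediness does not depend on the order, the significant question is whether they must be so in \emph{some} order; see also \cite[Problem 14]{AAT}. A counterexample in a nonlocally convex space was given by F.~Albiac, J.~L.~Ansorena, M.~Berasategui and P.~M.~Bern\'a \cite{AABB}. We show that the answer is negative in Banach spaces, where even the approximation property may fail.

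\begin{thm}\label{ap}
For every $\epsilon>0$ there is a reflexive Banach space without the approximation property which has a Markushevich basis with $C_{al}\le1+\epsilon$. In particular, this space has an almost-greedy and semi-greedy basis, but no Schauder basis.
\end{thm}

\section{Preliminary results}

\subsection{The squeeze symmetry constant}
Let $C_{sq}$ be the least constant with the following property. If $f\in\X$ has at least $m$ coefficients of modulus $\ge t$, and $z\in\X_B$ with $|B|\le m$ and $\|z\|_\infty\le t$, then $\|z\|\le C_{sq}\|f\|$. For $p=1$ this is the supremum of the squeeze symmetry parameters of \cite{AAB}. The next lemma is a variant of arguments from \cite{DKK,AAB}.

\begin{lem}\label{squeeze}
We have $C_{sd}\le C_{sq}$, $\ C_{al}^p\le C_q^p+C_{sq}^p$ and $C_s^p\le C_q^p+2^pC_{sq}^p$.
\end{lem}

\begin{proof}
The first inequality is immediate. Let $A\ne\emptyset$ be a greedy set of $x$, let $t=\min_{n\in A}|x_n|$, and let $|B|\le|A|$. Then $|B\setminus A|\le|A\setminus B|$.

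If $f=x-P_Bx$, then $A\setminus B$ is a greedy set of $f$ on which $|f_n|\ge t$. Also,
\begin{equation}\label{decomp}
x-P_Ax=(f-P_{A\setminus B}f)+P_{B\setminus A}x,\qquad\|P_{B\setminus A}x\|_\infty\le t.
\end{equation}
This gives the second inequality.

Now let $f=x-z$ with $z\in\X_B$. The set $G=\{n\in A\cup B:|f_n|\ge t\}$ is a greedy set of $f$ containing $A\setminus B$. Put $y=f-P_Gf$ and $u=P_{B\setminus A}(x-y)$. Then $\|u\|_\infty\le2t$, so $\|u\|\le2C_{sq}\|f\|$. Moreover $\|y\|\le C_q\|f\|$ and $x-y-u\in\X_A$. The third inequality follows.
\end{proof}

We shall repeatedly use that, for any subspace $F$, including $F=\{0\}$,
\begin{equation}\label{pm}
\dist(z,F)^p\le\gamma\max_{\pm}\dist(w\pm z,F)^p,\qquad z,w\in\X.
\end{equation}

\subsection{Cutting into intervals}
If $K_b<\infty$, we extend the notation $P_I$ to infinite intervals by $P_{(N,\infty)}=\Id-S_N$. Then $\|P_I\|^p\le2K_b^p$ for every interval $I\subset\N$, and $\|P_I\|^p\le K_b^p$ for initial intervals.

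\begin{lem}\label{cut}
Let $r\ge2$, and let $w$ be a nonnegative weight on $\N$ with total mass $w(\N)\le rm$. Then there are $c_1<\dots<c_{r-1}$ in $\N$ whose removal leaves $r$ intervals, possibly empty, each of mass at most $m$.
\end{lem}

\begin{proof}
Set $c_0=0$, and let $c_i$ be the first $n$ with $w((c_{i-1},n])>m$. If at some step there is no such $n$, choose the remaining points arbitrarily. Otherwise, the last interval has mass less than $rm-(r-1)m$.
\end{proof}

\subsection{Basic subsequences}
The next lemma plays the role of the selection theorem of Kadets and Pe\l czy\'nski used in \cite{BL}. Its proof does not need local convexity.

\begin{lem}\label{select}
If $\X$ is a closed subspace of a $p$-Banach space $\mathbb Y$ with a Schauder basis, then every Markushevich basis of $\X$ has a Schauder basic subsequence.
\end{lem}

\begin{proof}
Let $(Q_k)$ be the partial sum projections of $\mathbb Y$. A diagonal argument gives an infinite set $\mathcal N\subset\N$ such that $v_k=\lim_{n\in\mathcal N}Q_ke_n$ exists for every $k$. The sequence $(v_k)$ is bounded, and $Q_jv_k=v_j$ for $j\le k$. There are three cases.
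\begin{enumerate}
\item $(v_k)$ converges to $0$. Then $v_k=0$ for all $k$.
\item $(v_k)$ is not Cauchy. Then, for some $\delta>0$, there are arbitrarily large $k<l$ with $\|v_k-v_l\|\ge\delta$.
\item $(v_k)$ converges to some $v\ne0$. Then $v\notin\overline{\spn}\{e_n:n\ge n_0\}$ for some $n_0$, since otherwise $v$ would be an element of $\X$ with all its coefficients zero. After discarding finitely many elements of $\mathcal N$, there is $\delta>0$ with $\dist(v_k,\spn\{e_n:n\in\mathcal N\})\ge\delta$ for all large $k$.
\end{enumerate}
Choose alternately indices $n_1<n_2<\cdots$ in $\mathcal N$ and pairs $k_r<l_r$ so that, for $k\in\{k_r,l_r\}$,
\[
\|Q_ke_{n_i}-e_{n_i}\|^p\le2^{-i}\quad(i\le r),\qquad\|Q_ke_{n_i}-v_k\|^p\le2^{-i}\quad(i>r).
\]
In cases (2) and (3) we also require the corresponding lower bound, with $k=k_r$ and $l=l_r$.

Let $x=\sum_ia_ie_{n_i}$ be a finite sum of norm one, and put $s_r=\sum_{i\le r}a_ie_{n_i}$ and $b_r=\sum_{i>r}a_i$. Comparison with $Q_kx$ gives
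\[
\|s_r+b_rv_k\|^p\le\sup_j\|Q_j\|^p+\sup_n\|e_n^*\|^p=:C^p,\qquad k\in\{k_r,l_r\}.
\]
Hence $|b_r|\le2^{1/p}C/\delta$ in cases (2) and (3). In all three cases $\|b_rv_{k_r}\|$ is bounded independently of $x$ and $r$, and therefore so is $\|s_r\|$.
\end{proof}

\section{Proof of the main result}

The proofs in \cite{DKK,B} compare a greedy set with an auxiliary remote set, and this uses semi-greediness twice. To use it only once, we let one part of the greedy set act as the auxiliary set for another part.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $f\in\X$ and a greedy set $G$ of $f$ with $m=|G|\ge1$. Put
\[
t=\min_{n\in G}|f_n|,\qquad y=f-P_Gf.
\]
Fix also $z\in\X_B$ with $|B|\le m$ and $\|z\|_\infty\le t$. To bound $C_q$ and $C_{sq}$ it suffices to estimate $\|y\|$ and $\|z\|$, respectively, in terms of $\|f\|$.

We begin with b). By Lemma \ref{squeeze}, it is enough to prove
\begin{equation}\label{goal}
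\|y\|^p\le3(KC_s)^p\|f\|^p,\qquad\|z\|^p\le9\gamma(KC_s)^p\|f\|^p.
\end{equation}
We use semi-greediness in the following form. If $u\in\X_E$, and $A$ is a greedy set of $g+u$ with $|A|\ge|E|$, then
\begin{equation}\label{sg}
\|g+u+h\|\le C_s\|g\|\quad\text{for some }h\in\X_A.
\end{equation}

\smallskip\noindent\emph{Step 1: the estimate of $y$ by $K_b$.}
Assume $K_b<\infty$. Choose $c\in G$ so that each of $I_1=[1,c)$ and $I_2=(c,\infty)$ contains at most $m/2$ elements of $G$. Let $I$ be one of these intervals. Then $G\setminus I$ is a greedy set of $f-P_{G\cap I}f$, and $|G\setminus I|\ge|G\cap I|$. By \eqref{sg}, there is $h\in\X_{G\setminus I}$ with
\[
\|f-P_{G\cap I}f+h\|\le C_s\|f\|.
\]
Applying $P_I$ gives $\|P_Iy\|\le\|P_I\|C_s\|f\|$. Since $y_c=0$, we have $y=P_{I_1}y+P_{I_2}y$. Hence $\|y\|^p\le3(K_bC_s)^p\|f\|^p$.

\smallskip\noindent\emph{Step 2: the estimate of $z$ by $K_b$.}
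Still assuming $K_b<\infty$, let $w=2$ on $G$, $w=1$ on $B\setminus G$, and $w=0$ elsewhere. Let $I$ be an interval with $w(I)\le m$, and put $E=(G\cup B)\cap I$ and $A=G\setminus I$. Then
\[
|E|=w(I)-|G\cap I|\le|A|,
\]
and $A$ is a greedy set of both vectors $f-P_Ef\pm P_Iz$. Using \eqref{sg} and applying $P_I$, we get
\[
\|P_I(f-P_Ef)\pm P_Iz\|\le\|P_I\|C_s\|f\|.
\]
By \eqref{pm},
\begin{equation}\label{piece}
\|P_Iz\|^p\le\gamma\|P_I\|^pC_s^p\|f\|^p.
\end{equation}
This inequality also holds for every singleton $I=\{c\}$. Indeed, either $c\notin G$ and $w(I)\le1\le m$, or $c\in G$ and $\|P_Iz\|\le\|P_If\|$.

Since $w(\N)\le3m$, Lemma \ref{cut} partitions $\N$ into three intervals and two singletons satisfying \eqref{piece}. One of the intervals is initial. Summing, $\|z\|^p\le9\gamma(K_bC_s)^p\|f\|^p$.

\smallskip\noindent\emph{Step 3: the estimates by $\beta C_s$.}
Here $K_b$ may be infinite. Let $|D|=m$ and $D\cap G=\emptyset$, and put $u=t\one_D-P_Df$. As $G$ is a greedy set of $f+u$, there is $h\in\X_G$ such that
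\[
g_D=f+u+h\quad\text{satisfies}\quad\|g_D\|\le C_s\|f\|.
\]
Now $D$ is a greedy set of $g_D-P_Gg_D=y+u$. A second application of \eqref{sg} gives
\begin{equation}\label{disty}
\dist(y,\X_D)\le C_s^2\|f\|.
\end{equation}

Next let $E=G\cup B$, and let $D$ be a set of $2m$ elements disjoint from $E$. Split $D$ into two sets $D_1,D_2$ of $m$ elements, and put $g=g_{D_1}+g_{D_2}-f$. Then $\|g\|^p\le3C_s^p\|f\|^p$. The coefficients of $g$ equal $t$ on $D$, and agree with those of $f$ outside $G\cup D$. Thus $D$ is a greedy set of $g-P_Eg\pm z$, and $|D|\ge|E|$. By \eqref{sg} and \eqref{pm},
\begin{equation}\label{distz}
\dist(z,\X_D)^p\le3\gamma C_s^{2p}\|f\|^p.
\end{equation}
By inclusion, \eqref{disty} also holds for such a set $D$.

Let $\beta'>\beta$. The quantity $\beta(D,D')$ does not increase when we pass to subsets. Starting from sets of $4m$ elements, we can therefore find disjoint sets $D,D'$ of $2m$ elements which avoid $E$ and have $\beta(D,D')\le\beta'$. Suppose that $\|v-h\|\le d$ and $\|v-h'\|\le d$, with $h\in\X_D$ and $h'\in\X_{D'}$. Then
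\[
\|v\|^p\le d^p+\|h\|^p\le d^p+(\beta')^p\|h-h'\|^p\le3(\beta')^pd^p.
\]
Apply this to $v=y$ and $v=z$, using \eqref{disty} and \eqref{distz} for both $D$ and $D'$, and let $\beta'\to\beta$. Together with Steps 1 and 2, this proves \eqref{goal}, and hence b).

\smallskip
We turn to a). Since $C_q\le C_{al}$ and $2^p\gamma=2$, Lemma \ref{squeeze} reduces the proof to
\begin{equation}\label{goala}
\|z\|^p\le6\gamma\min\{K_b,C_{al}\}^pC_{al}^p\|f\|^p.
\end{equation}
We may assume $t>0$. Suppose that $u\in\X_E$, $\|u\|_\infty\le t$, $P_Eg=0$, and $g$ has at least $|E|$ coefficients of modulus $\ge t$. A greedy set $A$ of $g$ with $|A|=|E|$ is then disjoint from $E$, and is a greedy set of $g\pm u$. So $\|g-P_Ag\pm u\|\le C_{al}\|g\|$, and \eqref{pm} gives
\begin{equation}\label{ag}
\|u\|^p\le\gamma C_{al}^p\|g\|^p.
\end{equation}

Assume first that $K_b<\infty$, and let $w$ be the sum of the indicator functions of $G$ and $B$. If $I$ is an interval with $w(I)\le m$, then $|B\cap I|\le|G\setminus I|$. Taking $g=f-P_If$ and $u=P_Iz$ in \eqref{ag},
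\[
\|P_Iz\|^p\le\gamma C_{al}^p\|\Id-P_I\|^p\|f\|^p.
\]
By Lemma \ref{cut}, this applies to $[1,c)$ and $(c,\infty)$ for some $c$. For these intervals $\|\Id-P_I\|^p$ is at most $2K_b^p$ and $K_b^p$, respectively. If $c\notin G$, it also applies to $I=\{c\}$, for which $\|\Id-P_I\|^p\le3K_b^p$. If $c\in G$, then $\|P_{\{c\}}z\|^p\le2K_b^p\|f\|^p$ directly. Summing, $\|z\|^p\le6\gamma K_b^pC_{al}^p\|f\|^p$.

In general, let $D$ be a set of $m$ elements disjoint from $G\cup B$. It is a greedy set of $z+t\one_D$, so $\|z\|\le C_{al}\|t\one_D\|$. By \eqref{ag},
\[
\|z\|^p\le\gamma C_{al}^{2p}\|f-P_Df\|^p.
\]
Letting $\min D\to\infty$ gives $\|z\|^p\le\gamma C_{al}^{2p}\|f\|^p$. This completes the proof of \eqref{goala}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{embed}]
The properties involved are invariant under equivalent renormings, so Lemma \ref{select} applies and gives $\beta<\infty$. Now use Theorem \ref{main}.
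\end{proof}

\section{Optimality of the estimates}

The examples are unit vector bases of renormings of $\ell_1$ or $c_0$. In each of them, $Z$ is a finite initial interval of $\N$, $Y=\N\setminus Z$, and $P_Y=\Id-P_Z$. All the unit vectors of a given example have the same norm. Dividing the norm by this value normalizes the basis and changes none of the constants.

\begin{proof}[Proof of Theorem \ref{sharp} i)]
For positive integers $a,b,c$ with $a\le c$, we construct a basis with
\[
K_b\le2ab,\qquad\beta\le b,\qquad C_s\le20c,\qquad C_q,C_{sd}\ge abc.
\]
The statement follows on using this with $b'=\min\{b,k\}$ in place of $b$ and $a=\lfloor\min\{k,bc\}/b'\rfloor$, since $C_{al}\ge C_q$.

Let $N=2abc$ and $Z=\{1,\dots,N\}$. For $x\in\ell_1$, let $\|x\|_0$ be the largest of the five numbers
\begin{gather*}
\|x\|_\infty,\qquad a\max_{i,j\in Z}|(-1)^ix_i-(-1)^jx_j|,\qquad\frac1{ab}\max_{n\in Z}\Big|\sum_{i\le n}x_i\Big|,\\
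a\|P_Yx\|_\infty,\qquad\frac1{ab}\|P_Yx\|_1.
\end{gather*}
Define
\[
\phi(x)=\sum_{n\in Z}x_n+\frac1a\sum_{n\in Y}x_n,\qquad\|x\|=\max\{\|x\|_0,|\phi(x)|\}.
\]
Then $\|e_n\|=a$ for all $n$.

The vector $\sum_{n\in Z}(-1)^ne_n$ has norm one, whereas $\|\one_Z\|\ge N$. Removing its odd coordinates, which form a greedy set, leaves a vector with $\phi=abc$. Hence $C_q,C_{sd}\ge abc$.

We have $\|S_nx\|_0\le2a\|x\|$. Also, $|\phi(S_nx)|$ is at most $ab\|x\|$ for $n\le N$, and at most $(1+b)\|x\|$ for $n>N$. Thus $K_b\le2ab$. On vectors supported in $Y$, the norm $\|\cdot\|_0$ is $1$-unconditional and $|\phi|\le b\|\cdot\|_0$. Thus $\beta\le b$.

To estimate $C_s$, consider the absolutely convex set
\[
U=\{h:\|h\|_\infty\le1,\ \|P_Yh\|_1\le abc\}.
\]
It contains the unit ball, and $\|h\|_0\le2c$ for $h\in U$. Let $A$ be a greedy set of $x$, let $z\in\X_B$ with $|B|=|A|=m$, and suppose that $f=x-z$ has $\|f\|\le1$. We must show that $\dist(x,\X_A)\le20c$, and we may assume $A\ne B$.

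Put $r=|A\setminus B|=|B\setminus A|$ and $t=\min_{n\in A}|x_n|$. Since $|f_n|\ge t$ on $A\setminus B$, we have $t\le1$ and $tr\le\|f\|_1\le N+ab\le3abc$. Therefore
\[
w:=x-P_Ax=f-P_{A\cup B}f+P_{B\setminus A}x
\]
satisfies $\|w\|_\infty\le t$ and $w\in4U$. The values of $\phi$ on $U\cap\X_A$ are exactly the scalars of modulus at most
\[
\mu=|A\cap Z|+\min\{|A\cap Y|/a,\,bc\},
\]
and $\mu\ge\min\{m/a,bc\}$. We claim that $|\phi(w)|\le1+6\mu$.
\begin{itemize}
\item If $t>1/a$, then $A\setminus B\subset Z$, so $r\le\mu$. Writing $w=f-P_Af+P_{B\setminus A}(x-f)$, we get $|\phi(w)|\le1+\mu+2r\le1+3\mu$.
\item If $t\le1/a$ and $m\ge abc$, then $|\phi(w)|\le tN+4bc\le6bc\le6\mu$.
\item If $t\le1/a$ and $m<abc$, there is $j\in Z\setminus(A\cup B)$, and $|f_j|=|x_j|\le1/a$. The second and fourth terms of $\|f\|_0$ then force $\|f\|_\infty\le2/a$. So $|\phi(w)|\le1+4m/a+m/a\le1+5\mu$.
\end{itemize}
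By the claim, there is $h\in6U\cap\X_A$ with $|\phi(w+h)|\le1$. As $w+h\in10U$, we conclude that $\|w+h\|\le20c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} ii)]
Let $a=\min\{k,c\}$, $M=2ac$ and $Z=\{1,\dots,2M\}$. Define $u\in\X_Z$ by $u_{2i-1}=u_{2i}=1+i/M$ for $1\le i\le M$. For $x\in c_0$, put $R(x)=\sum_{i=1}^M|x_{2i}-x_{2i-1}|$ and
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \frac a2\max_{i,j\in Z}|u_jx_i-u_ix_j|,\ a\|P_Yx\|_\infty,\ R(x)\Big\}.
\]
Then $\|e_n\|=a$ and $\|u\|=2$. The first three terms are at most $2a\|x\|_\infty$, and $R(S_nx)\le R(x)+\|x\|_\infty$. Thus $K_b\le2a$.

Let $B$ be the set of odd integers in $[1,M]$. Then $A=\{M+1,\dots,2M\}$ is a greedy set of $u-P_Bu$, and $R(u-P_Bu+h)\ge M/2$ for every $h\in\X_A$. Hence $C_s\ge M/4=ac/2$.

To estimate $C_{al}$, let $A$ be a greedy set of $x$, let $|B|\le|A|$ with $B\ne A$, and suppose that $f=x-P_Bx$ has $\|f\|\le1$. Choose $j\in A\setminus B$. Then $t=\min_{n\in A}|x_n|\le|f_j|\le1$, and $w=x-P_Ax$ has $\|w\|_\infty\le t$. It is enough to prove that $R(w)\le18c$. If $t\le4/a$, then $R(w)\le2Mt\le16c$.

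Suppose $t>4/a$. Then $j\in Z$, and $\lambda=f_j/u_j$ satisfies
\[
|\lambda|\ge t/2>2/a,\qquad|f_i-\lambda u_i|\le2/a\quad(i\in Z).
\]
So no coordinate of $f$ in $Z$ vanishes. It follows that $B\cap Z=\emptyset$ and $f=x$ on $Z$. If $A$ contains exactly one element of a pair $\{2i-1,2i\}\subset Z$, then
\[
\big|\,|\lambda|(1+i/M)-t\,\big|\le2/a.
\]
There are at most $1+4M/(a|\lambda|)\le1+16c/t$ such pairs, and each contributes at most $t$ to $R(w)$. The other pairs contribute at most $R(f)$ in total. Hence $R(w)\le t+16c+1\le18c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} iii)]
Let $Z=\{1,\dots,4c\}$, and let $u\in\X_Z$ have coordinates alternately $1$ and $2$. On $c_0$, put
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \frac k2\max_{i,j\in Z}|u_jx_i-u_ix_j|,\ k\max_{E\subset Y,\,|E|=c}\sum_{n\in E}|x_n|\Big\}.
\]
Then $\|e_n\|=k$, and $\|x-P_Ax\|\le2k\|x\|$ for every finite $A$. For nonempty $A$ we have $k/2\le\|\one_{\varepsilon A}\|\le2kc$; for the lower bound when $A\subset Z$, take $i\in A$ and $j$ with $u_j\ne u_i$. Hence $C_q\le2k$ and $C_{sd}\le4c$.

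If $E\subset Y$ and $|E|=c$, then $Z$ is a greedy set of $x=u+\one_E$. Since $\dist(x,\X_Z)\ge kc$ and $\|x-\one_E\|=2$, we get $C_s\ge kc/2$.
\end{proof}

\section{An almost-greedy basis in a space without the approximation property}

We combine two classical ideas. The first is the use of partial sums along geometrically growing scales to produce conditional quasi-greedy bases \cite{KT,DKK}. The second is Enflo's method of averaged traces \cite{E}, with random choices as in Davie \cite{D}. What connects them is that the quasi-greedy estimate survives taking a supremum over arbitrarily many systems of partial sums.

We use Hoeffding's inequality: if $\xi_i$ are independent real random variables with $|\xi_i|\le a_i$, then
\[
\mathbb P\Big(\Big|\sum_i(\xi_i-\mathbb E\xi_i)\Big|>s\Big)\le2\exp\Big(-\frac{s^2}{2\sum_ia_i^2}\Big).
\]

\begin{proof}[Proof of Theorem \ref{ap}]
\emph{Step 1: a random choice of vectors.}
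Put $L_n=16^n$, $N_n=64^{L_n}$ and $M_n=N_{n+1}^7$. Take pairwise disjoint sets $V_n$ with $|V_n|=N_n$, and pairwise disjoint index sets $\Omega_n$ with $|\Omega_n|=M_n$. Let $W_n=V_n\cup V_{n+1}$, and write $\langle x,v\rangle=\sum_rx(r)v(r)$.

For $\omega\in\Omega_n$ and $1\le j\le2L_n$, let $v_{\omega,j}$ be a random vector with exactly $4^{L_n+j}$ nonzero coordinates, each equal to $\pm2^{-L_n-j}$. Its support is uniformly distributed among the subsets of that size of $V_n$ if $j$ is odd, and of $V_{n+1}$ if $j$ is even. The signs are symmetric, and all choices are independent. Note that $\|v_{\omega,j}\|_2=1$. Put
\[
x_\omega=\sum_{j=1}^{2L_n}(-1)^jv_{\omega,j},\qquad\psi_\omega=\sum_{j=1}^{2L_n}v_{\omega,j}.
\]
All coordinates of these two vectors have modulus at most $1$. For $r,s\in W_n$, the expectation $\Delta_n(r,s)=\mathbb E[x_\omega(r)\psi_\omega(s)]$ vanishes if $r\ne s$. It equals $L_n/N_{n+1}$ if $r=s\in V_{n+1}$, and $-L_n/N_n$ if $r=s\in V_n$.

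Consider the conditions
\begin{equation}\label{orth}
|\langle v_{\omega,i},v_{\omega',j}\rangle|\le(2L_{n+1})^{-2},
\end{equation}
for $\omega\in\Omega_n$, $\omega'\in\Omega_n\cup\Omega_{n+1}$ and $(\omega,i)\ne(\omega',j)$, and
\begin{equation}\label{cov}
\Big|\frac1{M_n}\sum_{\omega\in\Omega_n}x_\omega(r)\psi_\omega(s)-\Delta_n(r,s)\Big|\le N_{n+1}^{-3},\qquad r,s\in W_n.
\end{equation}
Conditionally on $v_{\omega',j}$ and on the support of $v_{\omega,i}$, the inner product in \eqref{orth} is a Rademacher sum of variance at most $4^{-L_n}$. So each of the $\exp(O(L_n))$ inequalities \eqref{orth} fails with probability at most $2\exp(-4^{L_n}(2L_{n+1})^{-4}/2)$. Each of the at most $4N_{n+1}^2$ inequalities \eqref{cov} fails with probability at most $2\exp(-N_{n+1}/2)$.

The resulting total is summable in $n$. We may therefore fix $n_0\ge1$ and a choice of vectors for which \eqref{orth} and \eqref{cov} hold for all $n\ge n_0$. From now on all indices $n$ are at least $n_0$, and $V=\bigcup_{n\ge n_0}V_n$.

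\smallskip\noindent\emph{Step 2: the space.}
Let $\theta=\min\{1,\epsilon/12\}$. For $x\in\ell_2(V)$, define
\[
q_n(x)=\max_{\omega\in\Omega_n}\max_J\Big|\sum_{j\in J}\langle x,v_{\omega,j}\rangle\Big|,\qquad q(x)=\Big(\sum_nq_n(x)^2\Big)^{1/2},
\]
where $J$ runs over the subintervals of $\{1,\dots,2L_n\}$. Put
\[
\|x\|=\|x\|_2+\theta q(x).
\]
Let $\X$ be the closure of the finitely supported vectors in the Banach space $\{x\in\ell_2(V):\|x\|<\infty\}$. It is isomorphic to a subspace of an $\ell_2$-sum of finite dimensional spaces, so it is reflexive. We have $1\le\|e_r\|\le3$ and $\|e_r^*\|\le1$. Thus the unit vectors $(e_r)_{r\in V}$, in any order, form a Markushevich basis of $\X$.

\smallskip\noindent\emph{Step 3: the basis is almost-greedy.}
Fix $n$ and $\omega\in\Omega_n$, and write $v_j=v_{\omega,j}$ and $\rho_j=2^{L_n+j}$. Then $\|v_j\|_1=\rho_j$ and $\|v_j\|_\infty=1/\rho_j$. For $R>0$,
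\begin{equation}\label{geom}
\sum_{\rho_j\le R}\rho_j\le2R,\qquad\sum_{\rho_j>R}\rho_j^{-1}\le2/R.
\end{equation}

Suppose that $\|z\|_\infty\le t$ and that $z$ has $m_n$ nonzero coordinates in $W_n$. Then $|\langle z,v_j\rangle|\le t\min\{\rho_j,m_n/\rho_j\}$. Taking $R=\sqrt{m_n}$ in \eqref{geom} gives $q_n(z)\le4t\sqrt{m_n}$. Each point of $V$ lies in at most two of the sets $W_n$, so
\begin{equation}\label{flat}
q(z)\le4\sqrt2\,\|z\|_\infty|\operatorname{supp}z|^{1/2}.
\end{equation}

Next let $G$ be a greedy set of $f$, and let $y=f-P_Gf$. We claim that
\begin{equation}\label{qg}
q(y)\le q(f)+4\sqrt2\,\|f\|_2.
\end{equation}
By Minkowski's inequality, it suffices to prove $q_n(y)\le q_n(f)+4\alpha$, where $\alpha=\|P_{W_n}f\|_2$. We may assume that $G\ne\emptyset$, $t=\min_{r\in G}|f(r)|>0$ and $\alpha>0$. We have $\|y\|_\infty\le t$ and $\|P_{G\cap W_n}f\|_1\le\alpha^2/t$. With $R=\alpha/t$, \eqref{geom} gives
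\[
\sum_{\rho_j\le R}|\langle y,v_j\rangle|\le2\alpha,\qquad\sum_{\rho_j>R}|\langle f-y,v_j\rangle|\le2\alpha.
\]
The indices $j\in J$ with $\rho_j>R$ form an interval, so the claim follows.

Finally, let $A$ be a nonempty greedy set of $x$, let $|B|\le|A|$, and put $f=x-P_Bx$. Then $\|x-P_Ax\|_2\le\|f\|_2$. With $t=\min_{r\in A}|x(r)|$, we also have $t|B\setminus A|^{1/2}\le t|A\setminus B|^{1/2}\le\|f\|_2$. By \eqref{decomp}, \eqref{flat} and \eqref{qg},
\[
q(x-P_Ax)\le q(f)+8\sqrt2\,\|f\|_2.
\]
Hence $C_{al}\le1+12\theta\le1+\epsilon$. The basis is semi-greedy by Theorem \ref{main} a).

\smallskip\noindent\emph{Step 4: failure of the approximation property.}
Let $\omega\in\Omega_n$. By \eqref{orth}, for every $\omega'\in\Omega_{n'}$ with $|n'-n|\le1$, including $\omega'=\omega$,
\[
\sum_{i,j\,:\,(\omega,i)\ne(\omega',j)}|\langle v_{\omega,i},v_{\omega',j}\rangle|\le1.
\]
Since $|\sum_{j\in J}(-1)^j|\le1$ for every interval $J$, it follows that $q_{n'}(x_\omega)\le2$ for $|n'-n|\le1$, and that $\|x_\omega\|_2^2\le2L_n+1$. For all other $n'$ we have $q_{n'}(x_\omega)=0$. Thus every element of the finite set
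\[
F_n=\{x_\omega:\omega\in\Omega_n\}\cup\{e_r:r\in W_n\}
\]
has norm at most $3\sqrt{L_n}=3\cdot4^n$. Consequently the set
\[
\mathcal C=\{0\}\cup\{e_r:r\in V_{n_0}\}\cup\bigcup_n8^{-n}F_n
\]
is compact.

For a bounded operator $T$ on $\X$, put
\[
\tau_n(T)=\frac1{N_n}\sum_{r\in V_n}e_r^*(Te_r).
\]
Multiplying the expression in \eqref{cov} by $e_s^*(Te_r)$ and summing over $r,s\in W_n$, we obtain
\[
\Big|\frac1{M_n}\sum_{\omega\in\Omega_n}\langle Tx_\omega,\psi_\omega\rangle-L_n\big(\tau_{n+1}(T)-\tau_n(T)\big)\Big|\le\max_{r\in W_n}\|Te_r\|.
\]
Since $|\langle y,\psi_\omega\rangle|\le q_n(y)\le\|y\|/\theta$ for $y\in\X$ and $\omega\in\Omega_n$,
\[
|\tau_{n+1}(T)-\tau_n(T)|\le\frac2{\theta L_n}\max_{y\in F_n}\|Ty\|\le\frac{2^{1-n}}\theta\sup_{y\in\mathcal C}\|Ty\|.
\]
Therefore $|\tau_n(T)|\le(1+2/\theta)\sup_{y\in\mathcal C}\|Ty\|$ for every $n$.

If $T=x^*(\cdot)\,y$ has rank one, then $|\tau_n(T)|\le3\|x^*\|\,\|y\|_2N_n^{-1/2}\to0$. On the other hand, $\tau_n(\Id)=1$. So every finite rank operator $T$ satisfies
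\[
1=\lim_n\tau_n(\Id-T)\le(1+2/\theta)\sup_{y\in\mathcal C}\|y-Ty\|.
\]
The identity cannot be approximated uniformly on $\mathcal C$ by finite rank operators, so $\X$ fails the approximation property.
\end{proof}

\section{Open questions}

Theorems \ref{main} and \ref{sharp} settle the order of the estimates; we have not tried to optimize the numerical factors. For arbitrary quasi-Banach spaces, we have proved only that $\beta<\infty$ is sufficient for a semi-greedy basis to be almost-greedy. We have not obtained a characterization of the spaces in which the two notions agree.

\medskip\noindent\textbf{Question 1}: For which quasi-Banach spaces is every semi-greedy Markushevich basis almost-greedy?

\medskip
The norm in Theorem \ref{ap} involves maxima over very large families of functionals, and the argument does not adapt directly to Hilbertian norms.

\medskip\noindent\textbf{Question 2}: Can every almost-greedy basis of a Hilbert space be reordered into a Schauder basis?

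\begin{thebibliography}{99}

\bibitem{AABB} F. Albiac, J. L. Ansorena, M. Berasategui, P. M. Bern\'a, \emph{When greedy approximation breaks: counterexamples in quasi-Banach spaces}, arXiv:2510.13693.

\bibitem{AAB} F. Albiac, J. L. Ansorena, P. M. Bern\'a, \emph{New parameters and Lebesgue-type estimates in greedy approximation}, arXiv:2104.10912.

\bibitem{AAT} F. Albiac, J. L. Ansorena, V. Temlyakov, \emph{Twenty-five years of greedy bases}, J. Approx. Theory 307 (2025); arXiv:2405.20939.

\bibitem{BL} M. Berasategui, S. Lassalle, \emph{Weak greedy algorithms and the equivalence between semi-greedy and almost greedy Markushevich bases}, J. Fourier Anal. Appl. 29 (2023), Paper 20.

\bibitem{BL2} M. Berasategui, S. Lassalle, \emph{Weak weight-semi-greedy Markushevich bases}, arXiv:2111.00693.

\bibitem{B} P. M. Bern\'a, \emph{Equivalence between almost-greedy and semi-greedy bases}, arXiv:1804.05730.

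\bibitem{B2} P. M. Bern\'a, \emph{A semi-greedy Markushevich basis which is not quasi-greedy}, arXiv:2610.05052.

\bibitem{BBGHO} P. M. Bern\'a, \'O. Blasco, G. Garrig\'os, E. Hern\'andez, T. Oikhberg, \emph{Lebesgue inequalities for Chebyshev Thresholding Greedy Algorithms}, arXiv:1811.04268.

\bibitem{BCH} P. M. Bern\'a, H. V. Chu, E. Hern\'andez, \emph{On approximation spaces and greedy-type bases}, arXiv:2207.02554.

\bibitem{D} A. M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. 5 (1973), 261--266.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton, D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003), 67--101.

\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova, V. N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. 19 (2003), 575--597.

\bibitem{E} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

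\bibitem{KT} S. V. Konyagin, V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. 5 (1999), 365--379.

\end{thebibliography}

\end{document}
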